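# Faster Algorithms and a Near-Optimal Kernel for Diverse Affine SAT

Claude

*Autonomous unpublished manuscript*

## Abstract

In Max Differ Affine-SAT, the input is a system of linear equations over $\mathbb F_2$, and the task is to decide whether two of its solutions are at Hamming distance at least $d$. Misra, Mittal and Rai (ISAAC 2024) gave an $\mathcal O^\star(2^d)$ time algorithm and a kernel with $\mathcal O(d^2)$ variables. We improve both results, with no restriction on the length of the equations.

For the parameter $d$, we give a randomized $\mathcal O^\star((4/3)^d)$ time algorithm. We also give a deterministic $\mathcal O^\star((4/3+\varepsilon)^d)$ time algorithm for every fixed $\varepsilon>0$. Both use polynomial space.

If $m$ variables take both values over the solution set, then distance $m/2$ is always attainable. We decide whether distance $m/2+\kappa$ is attainable in randomized time $\mathcal O^\star(4^\kappa)$ and in deterministic time $\mathcal O^\star((4+\varepsilon)^\kappa)$. The same bounds hold for MaxLin2 Above Average, improving the $\mathcal O^\star(2^{\mathcal O(\kappa\log\kappa)})$ bound of Crowston et al.

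Finally, we give a kernel with fewer than $2d-c\log d$ variables for every constant $c$. It has $\mathcal O(d^2)$ bits, and we prove that $\mathcal O(d^{2-\varepsilon})$ bits cannot be achieved unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

## 1 Introduction

We study how quickly one can find two far-apart solutions of a linear system over $\mathbb F_2$. The question belongs to the study of *diverse solutions* [5], where an algorithm must offer several substantially different answers to choose from. Affine formulas isolate the cost of this requirement. Gaussian elimination describes all their solutions in polynomial time, and yet finding the two most distant ones is NP-hard [7, 18].

**Diverse pairs for affine formulas.** An instance of Max Differ Affine-SAT consists of an affine formula $\phi$ and an integer $d\ge0$. It is a YES instance if two satisfying assignments of $\phi$ disagree on $d$ or more variables. Misra, Mittal and Rai [18, Theorems 5 and 6] solved it in time $\mathcal O^\star(2^d)$ and gave a kernel with $\mathcal O(d^2)$ variables and equations. Their algorithm accepts if there are at least $d$ free variables, and otherwise tries every subset of the free variables. We know of no earlier algorithm with a smaller base for general affine formulas.

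**Related work.** Crescenzi and Rossi [7] classified the approximability of the maximum distance problem for Boolean constraints. Independently of [18], Gima et al. [13] showed that the affine case is fixed-parameter tractable, using a theorem of Arvind et al. [3] on solutions of large weight. Later, Austrin et al. [4] and Goswami and Srinivasan [14] studied diverse solutions of $k$-SAT and Max-$k$-CSP.

A closely related problem is MaxLin2 Above Average. Given linear equations over $\mathbb F_2$ with positive integer weights of total $W$, it asks whether weight $W/2+\kappa$ can be satisfied. Building on [9], Crowston et al. [8] solved it in time $\mathcal O^\star(2^{\mathcal O(\kappa\log\kappa)})$.

Very recently, subexponential algorithms for $k$-SAT have been announced (see the discussion in [17]). Kundu et al. [16] develop their parameterized consequences, including subexponential algorithms for MaxSAT. Such algorithms would also apply to affine formulas with short equations (Remark 10). However, Theorem 9 shows that general affine formulas have no polynomial-time encoding as 3-CNF formulas with $\mathcal O(d)$ clauses, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. None of our theorems relies on the announced algorithms.

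**Parameterizing above a guarantee.** Call a variable of a satisfiable formula *frozen* if all solutions give it the same value, and let $m$ be the number of non-frozen variables. Two random solutions differ on $m/2$ variables in expectation. So the interesting range is $m/2<d\le m$. In this range, $2d-m$ is at most $d$ and can be far smaller, and we use it as a second parameter.

| | Earlier | This paper |
|---|---|---|
| Parameter $d$, randomized | $\mathcal O^\star(2^d)$ [18] | $\mathcal O^\star((4/3)^d)$ (Theorem 3) |
| Parameter $d$, deterministic | $\mathcal O^\star(2^d)$ [18] | $\mathcal O^\star((4/3+\varepsilon)^d)$ (Theorem 4) |
| Parameter $x=2d-m$, randomized | $\mathcal O^\star(2^{\mathcal O(x\log x)})$, via [8] | $\mathcal O^\star(2^x)$ (Theorem 3) |
| Parameter $x=2d-m$, deterministic | $\mathcal O^\star(2^{\mathcal O(x\log x)})$, via [8] | $\mathcal O^\star((2+\varepsilon)^x)$ (Theorem 6) |
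| Kernel, number of variables | $\mathcal O(d^2)$ [18] | $2d-c\log d$ (Theorem 8) |
| Kernel, conditional lower bound | – | no $\mathcal O(d^{2-\varepsilon})$ bits (Theorem 9) |

*Table 1. Bounds for Max Differ Affine-SAT. Here $\varepsilon>0$ and $c\ge 0$ are arbitrary constants.*

**Our findings.** Table 1 compares our bounds with the earlier ones.

- In Section 3, we prove the main result, which lowers the base of the running time from $2$ to $4/3$. It extends to any number of solutions under the sum of pairwise distances.
- In Section 4, we give a deterministic single-exponential algorithm in the parameter $2d-m$, and apply our results to MaxLin2 Above Average.
- In Section 5, we give the kernel and the lower bound.

Our algorithms use the elimination step of Algorithm $\mathcal H$ of Crowston et al. [9], which assumes that one equation holds and then cancels contradictory pairs. A search tree built on this step appears in [8]. We choose the equation at random, in the spirit of Prange's information set decoding [19]. Our main observation is that the cancellations guarantee a large fraction of correct choices at every step, on every input.

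## 2 Preliminaries

An *affine formula* is a set of linear equations over $\mathbb F_2$, all of which must hold. It is *$r$-affine* if no equation involves more than $r$ variables. We write $[k]=\{1,\ldots,k\}$ and take logarithms to base $2$. The notation $\mathcal O^\star(\cdot)$ suppresses factors polynomial in the input size. The degrees of these polynomials, and of our space bounds, may depend on fixed constants such as $\varepsilon$. Our randomized algorithms never accept a NO instance, and accept a YES instance with probability at least $1/2$.

We work with the following auxiliary problem.

- **MaxLin2.** The input is an integer $d$ and a list $S$ of $m$ equations $a_e\cdot z=b_e$ in the unknown $z\in\mathbb F_2^k$, with every $a_e\ne0$. Decide whether some $z$ satisfies at least $d$ of them. Repeated equations count as distinct members of $S$.

The following translation is essentially the one in [13].

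**Lemma 1.** *Given a satisfiable affine formula $\phi$ with $m$ non-frozen variables, one can compute in polynomial time a list $S$ of $m$ equations such that $(\phi,d)$ and $(S,d)$ have the same answer for every $d$.*

*Proof.* By Gaussian elimination, write the solution set as $\{\sigma+Gz: z\in\mathbb F_2^k\}$. Let $a_v$ be the row of $G$ for the variable $v$. Then $v$ is frozen exactly when $a_v=0$. The solutions given by $z_1$ and $z_2$ differ on $v$ exactly when $a_v\cdot(z_1+z_2)=1$. So we let $S$ contain the equation $a_v\cdot z=1$ for each non-frozen $v$. ∎

Thus it suffices to give algorithms for MaxLin2. On acceptance, each of ours can output a suitable $z$, and hence the diverse pair $\sigma,\sigma+Gz$.

If $d>m$, the answer is NO. If $d\le m/2$, the answer is YES, since a random $z$ satisfies $m/2$ equations in expectation. Our running times refer to the remaining case, in which we put
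$$x:=2d-m\ge1,\qquad w:=m-d\ge0 .$$
Note that $m=2w+x$ and $d=w+x$. For $R\subseteq S$, the *excess* $\operatorname{exc}_R(z)$ is the number of equations of $R$ that $z$ satisfies minus the number that it falsifies. A point $z$ satisfies at least $d$ equations of $S$ exactly when $\operatorname{exc}_S(z)\ge x$. We call such a point a *witness*.

A *compression* is a polynomial-time many-one reduction from a parameterized problem to any language, with output length bounded in terms of the parameter. A *kernel* is a compression into the problem itself.

We use two known results.

- **Irreducible polynomials** [20, Chapter 19]. For every $s\ge1$, there are at least $2^s/(2s)$ irreducible polynomials of degree $s$ over $\mathbb F_2$.
- **Cross-composition** (a special case of the bounded-cost framework of [6], which builds on [11]). Suppose a polynomial-time algorithm maps any $\tau$ instances of 3-SAT, all with $N$ variables and $M$ clauses, to one instance of a parameterized problem $\Pi$. Suppose the output is a YES instance exactly when some input is satisfiable, and its parameter is $d\le\sqrt\tau\,(N+M)^{\mathcal O(1)}$. Then $\Pi$ has no compression with $\mathcal O(d^{2-\varepsilon})$ bits for any $\varepsilon>0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

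## 3 The parameter $d$

In this section, we first describe the elimination step, then analyze its random application, and finally remove the randomness.

Let $V\subseteq\mathbb F_2^k$ be a nonempty affine subspace. Every equation either has a constant truth value on $V$ or holds on exactly half of $V$. Two equations are *opposite on $V$* if each point of $V$ satisfies exactly one of them.

Our algorithms maintain a pair $(V,R)$, where $R\subseteq S$ is the set of *live* equations, with the following invariants:

1. No live equation is constant on $V$.
2. No two live equations are opposite on $V$.
3. The function $\operatorname{exc}_{S\setminus R}$ is constant on $V$.

We call the constant $g$ in invariant 3 the *gain*, and we call $y:=x-g$ the *demand*.

Initially, $V=\mathbb F_2^k$, and $R$ is obtained from $S$ by deleting opposite pairs, one at a time, until none remains. The invariants hold and the demand is $x$. To *impose* a live equation $e$, we do the following:

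- Replace $V$ by $V':=\{z\in V: z\text{ satisfies }e\}$.
- Delete from $R$ all equations that are constant on $V'$.
- Delete pairs that are opposite on $V'$, one at a time and by a fixed rule, until none remains.

A *state* is a pair reachable from the initial one by imposing equations.

**Lemma 2.** *Imposing an equation preserves the invariants and lowers the demand by at least $1$. Moreover, every state $(V,R)$ with gain $g$ and demand $y$ has the following properties.*

*(a) The average of $\operatorname{exc}_S$ over $V$ is $g$, and a point with excess at least $g$ can be found in polynomial time. In particular, a witness can be found if $y\le0$.*

*(b) If $y\ge1$ and $V$ contains a witness $z^*$, then $R\neq\emptyset$, and the fraction of $R$ satisfied by $z^*$ is at least*
$$p(y):=\frac{w+y}{2w+y}.$$

*Proof.* Suppose we impose $e$, and let $e'$ be a live equation that is constant on $V'$. Both $e$ and $e'$ hold on exactly half of $V$. So the set of points of $V$ satisfying $e'$ is either $V'$ or $V\setminus V'$. Invariant 2 excludes the latter, so $e'$ is true throughout $V'$.

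Let $j$ be the number of such equations $e'$. We have $j\geq1$, since $e$ is one of them. Deleting them lowers both $|R|$ and the demand by $j$. Deleting an opposite pair lowers $|R|$ by $2$ and leaves the demand unchanged. The invariants hold afterwards, which proves the first assertion.

This also shows that $|R|-y$ never increases. Initially it is at most $m-x=2w$. Hence every state satisfies
$$|R|\le 2w+y. \tag{1}$$

For (a), each live equation holds on half of $V$, so $\operatorname{exc}_R$ has average $0$. To find the point, impose arbitrary live equations until none is left. Every point of the final subspace has excess equal to the final gain, which is at least $g$.

For (b), we have $\operatorname{exc}_R(z^*)=\operatorname{exc}_S(z^*)-g\ge y\geq 1$. So $R$ is nonempty. By (1), the fraction of $R$ that $z^*$ satisfies is at least
$$\frac12+\frac{y}{2|R|}\ \ge\ \frac12+\frac{y}{2(2w+y)}\ =\ p(y). \qquad ∎$$

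For $y\ge1$, the function $p$ is non-decreasing and takes values in $[1/2,1]$. The running times in this section are governed by
$$T:=\prod_{i=1}^{x}\frac1{p(i)}=\frac{(2w+x)!\;w!}{(2w)!\;(w+x)!}=\binom mw\Big/\binom{2w}{w}.$$

**Theorem 3.** *Max Differ Affine-SAT and MaxLin2 admit a randomized polynomial-space algorithm with running time*
$$\mathcal O^\star\big(\min\{(4/3)^d,\ (5/4)^m,\ 2^{2d-m}\}\big).$$

*Proof.* A *trial* starts in the initial state. While the demand is positive and $R\ne\emptyset$, it imposes a uniformly random live equation. The trial *succeeds* if the final demand is at most $0$. It takes polynomial time, and by Lemma 2(a) a successful trial yields a witness.

Suppose a witness $z^*$ exists. We claim that from any state with demand $y$ and $z^*\in V$, the trial succeeds with probability at least $\prod_{i=1}^y p(i)$. For $y\le0$, the product is empty and the claim is immediate.

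Let $y\ge1$. By Lemma 2(b), the chosen equation is satisfied by $z^*$ with probability at least $p(y)$. In that event, the next subspace contains $z^*$, and the next demand is some $y'\le y-1$. By induction, the trial then succeeds with probability at least $\prod_{i=1}^{y'}p(i)\ge\prod_{i=1}^{y-1}p(i)$. This establishes the claim.

So each trial succeeds with probability at least $1/T$. We run $\lceil T\rceil$ independent trials, and they all fail with probability less than $1/2$.

It remains to bound $T$. Since $p(i)\ge1/2$, we have $T\le2^x$. The binomial theorem gives
$$\binom mw\Big(\frac14\Big)^w\Big(\frac34\Big)^d\le1\qquad\text{and}\qquad\binom mw\Big(\frac14\Big)^w\le\Big(\frac54\Big)^m .$$
Combining these with $\binom{2w}w\ge4^w/(2w+1)$, we get
$$T\le(2w+1)\cdot\min\{(4/3)^d,\ (5/4)^m\}. \tag{2}$$
Theorem 3 follows. ∎

Next, we derandomize the first two bounds. As in the derandomization of monotone local search by Fomin et al. [12], we use small blocks and greedy covering. A covering family fixed in advance does not suffice for our analysis, because imposing one of its equations may cancel others before they contribute any gain. We therefore cover with short executions of the elimination process itself, and recompute the cover at each node of a search tree.

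**Theorem 4.** *For every fixed $\varepsilon>0$, Max Differ Affine-SAT and MaxLin2 admit a deterministic polynomial-space algorithm with running time*
$$\mathcal O^\star\big(\min\{(4/3+\varepsilon)^d,\ (5/4+\varepsilon)^m\}\big).$$

*Proof.* Fix a rational $0<\delta\le1/4$. We give an algorithm with running time $\mathcal O^\star(T\cdot2^{8\delta m})$. By (2) and $m<2d$, this suffices once $\delta$ is small enough. Put
$$q:=\lceil\delta m\rceil,\qquad t:=\big\lceil\delta^{-1}\log(2m/\delta)\big\rceil .$$
Note that $2^t$ is bounded by a polynomial in $m$.

We explore a tree of states, rooted at the initial state, and return NO if no node returns YES. Consider a node $(V,R)$ with demand $y$.

**Case 1.** $y\le0$.

We return YES, which is correct by Lemma 2(a).

**Case 2.** $y\ge1$ and $|R|<q$.

The node is a leaf. For each $A\subseteq R$ with $2|A|-|R|\ge y$, we test by Gaussian elimination whether some point of $V$ satisfies all of $A$. If so, we return YES. Any such point is a witness. Conversely, if $V$ contains a witness, then the set of live equations it satisfies passes the test.

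**Case 3.** $y\ge1$ and $|R|\ge q$.

Partition $R$ into *blocks* of sizes between $q$ and $2q-1$. There are at most $1/\delta$ blocks. For a block $Q$, a *$Q$-run* starts at $(V,R)$ and repeatedly imposes a live equation of $Q$. It stops as soon as one of the following holds:

- (S1) The demand is at most $0$.
- (S2) More than $\delta|Q|$ equations of $Q$ are no longer live.
- (S3) The run has imposed $t$ equations.

Until the run stops, $Q$ has a live equation. So every run has between $1$ and $t$ steps, and there are at most $m^t$ different $Q$-runs.

Call a set $A\subseteq Q$ *dense* if $|A|\ge p(y)|Q|$. Say that a run *covers* $A$ if every equation it imposes belongs to $A$.

Consider a random $Q$-run, in which each step chooses uniformly among the live equations of $Q$. Let $A$ be dense. Before each step, (S2) does not hold, so at least $(p(y)-\delta)|Q|$ members of $A$ are live. Hence the run covers $A$ with probability at least
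$$\pi:=(p(y)-\delta)^t .$$
By averaging, for every collection of dense sets, some $Q$-run covers at least a $\pi$ fraction of the collection.

We build a family $\mathcal F_Q$ by repeatedly adding a run that covers the most dense sets not yet covered, until all are covered. After $j$ rounds, at most $2^m\exp(-\pi j)$ dense sets remain uncovered. So $|\mathcal F_Q|\le\lceil m/\pi\rceil\le 2m/\pi$. Also, $\mathcal F_Q$ is nonempty because $Q$ is dense.

The node gets one child for each block $Q$ and each run in $\mathcal F_Q$, namely the final state of that run. We have $2m/\delta\le2^{\delta t}$ and $p(y)-\delta\ge(1-2\delta)p(y)\ge2^{-4\delta}p(y)$. So the number of children is at most
$$\frac{2m}{\delta\pi}\ \le\ \Big(\frac{2^{5\delta}}{p(y)}\Big)^t\ \le\ 8^t. \tag{3}$$

**Correctness.** We have seen that every YES answer is correct. Suppose that a witness $z^*$ exists, and consider a Case 3 node whose subspace contains $z^*$. By Lemma 2(b), there is a block $Q$ in which the equations satisfied by $z^*$ form a dense set. Some run in $\mathcal F_Q$ covers this set, and the subspace of the corresponding child contains $z^*$.

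The demand decreases along every edge, so the tree has depth at most $x$. Starting from the root, we therefore reach a leaf whose subspace contains $z^*$. That leaf returns YES.

**Size of the tree.** Walk down from the root, choosing a uniformly random child each time. The probabilities of reaching the different leaves sum to $1$. So the number of leaves is at most the maximum, over root-to-leaf paths, of the product of the numbers of children along the path.

Fix a path. Call one of its edges *exceptional* if (S1) or (S2) holds at the end of the corresponding run. Condition (S1) occurs at most once on the path. A run ending with (S2) deletes more than $\delta q\ge\delta^2m$ live equations, so (S2) occurs at most $\delta^{-2}$ times. By (3), the exceptional edges contribute a factor of at most $8^{t(1+\delta^{-2})}$, which is polynomial in $m$.

Every other edge corresponds to a run of exactly $t$ steps. It leads from a demand $y$ to a demand $y'$ with $1\le y'\le y-t$. As $p$ is non-decreasing, (3) bounds its contribution by
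$$\prod_{i=y-t+1}^{y}\frac{2^{5\delta}}{p(i)} .$$
The index ranges of different edges are disjoint subsets of $[x]$, and each factor $2^{5\delta}/p(i)$ is at least $1$. So these edges together contribute at most $2^{5\delta x}T$. Since $x\le m$, the tree has $\mathcal O^\star(2^{5\delta m}T)$ nodes.

**Time and space.** In a greedy round, we enumerate all $Q$-runs. For each, we enumerate the subsets of $Q$ and count the dense ones that it covers and that no previously chosen run covers. There are polynomially many rounds. So a node takes time $\mathcal O^\star(m^t\,2^{2q})$, which is $\mathcal O^\star(2^{3\delta m})$ because $m^t=2^{\mathcal O(\log^2m)}$. This bound also holds in Case 2. The total time is $\mathcal O^\star(2^{8\delta m}T)$.

The enumerations use polynomial space, and the families $\mathcal F_Q$ have polynomial size by (3). A depth-first traversal therefore uses polynomial space. Theorem 4 follows. ∎

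We record two consequences. The first concerns more than two solutions, a direction raised in [18]. The second concerns decoding, where the textbook worst-case bound is $\mathcal O^\star(2^{n/2})$. Information set decoding achieves smaller exponents than ours on random codes, whereas our bound holds for every code and every received word.

**Corollary 5.** *The following problems have randomized polynomial-space algorithms with the stated running times. They have deterministic ones if the base is increased by any fixed $\varepsilon>0$.*

*(a) Given an affine formula, an integer $r\geq2$ in unary and an integer $d$, decide whether there are $r$ solutions (not necessarily distinct) whose pairwise distances sum to at least $d$. The time is $\mathcal O^\star((4/3)^d)$.*

*(b) Given a binary linear code of length $n$, a word $b$ and a radius, decide whether some codeword lies within that radius of $b$. The time is $\mathcal O^\star((5/4)^n)$.*

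*Proof.* For (a), reject if the formula is unsatisfiable. Otherwise, in the notation of Lemma 1, take unknowns $z_1,\ldots,z_r\in\mathbb F_2^k$. Include the equation $a_v\cdot(z_i+z_j)=1$ for every $i<j$ and every non-frozen $v$. The number of satisfied equations equals the sum of the pairwise distances.

For (b), write the codewords as $(a_1\cdot z,\ldots,a_n\cdot z)$ and take the equations $a_i\cdot z=b_i$. Discard those with $a_i=0$, and adjust the target accordingly.

In both cases, apply Theorems 3 and 4. ∎

## 4 The parameter $2d-m$

Theorem 3 already gives a randomized $\mathcal O^\star(2^x)$ time algorithm, where $x=2d-m$. The overhead $2^{8\delta m}$ of Theorem 4 is too large when $x$ is much smaller than $m$, so we derandomize this bound differently.

By Lemma 2, a YES instance has a subspace of codimension at most $x$ on which the average excess is at least $x$. We construct a small set of points that meets this subspace and preserves the average. The idea of splitting the coordinates into intervals comes from hitting sets for linear systems [1, 2]; see also [15]. Since we must also preserve the average, we give a full proof.

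**Theorem 6.** *For every fixed $\varepsilon>0$, Max Differ Affine-SAT and MaxLin2 admit a deterministic polynomial-space algorithm with running time $\mathcal O^\star((2+\varepsilon)^{2d-m})$.*

*Proof.* Fix an integer $c\ge1$ with $2^{1+1/c}\le2+\varepsilon$, and put
$$h:=\lceil x/c\rceil,\qquad s:=h+2+\lceil\log(mck)\rceil .$$
For $a\in\mathbb F_2^k$ and $I\subseteq[k]$, let $a_I$ denote the polynomial $\sum_{i\in I}a_iX^{i-1}\in\mathbb F_2[X]$.

We enumerate all partitions of $[k]$ into $c$ consecutive, possibly empty, intervals $I_1,\ldots,I_c$. We also enumerate all polynomials $P\in\mathbb F_2[X]$ of degree $s$. Each choice defines a linear map
$$\Phi:\mathbb F_2^k\to\mathbb F_2^{cs},\qquad\Phi(a):=(a_{I_1}\bmod P,\ \ldots,\ a_{I_c}\bmod P).$$
For every $u\in\mathbb F_2^{cs}$, we test whether $\Phi^{\mathsf T}u$ is a witness. We return YES exactly when some test succeeds. The space is polynomial, and the number of tests is at most
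$$(k+1)^c\cdot2^s\cdot2^{cs}=\mathcal O^\star\big(2^{(1+1/c)x}\big).$$

Suppose that a witness $z^*$ exists. We show in three steps that some test succeeds.

**A subspace with large average.** From the initial state, keep imposing live equations satisfied by $z^*$ until the demand is at most $0$. By Lemma 2, this is possible and takes at most $x$ steps. The average excess on the final subspace $V$ is at least $x$. Let $L$ be the span of the vectors $a_e$ of the imposed equations. Then $\dim L\le x$ and
$$V=\{z: a\cdot z=a\cdot z^*\text{ for all }a\in L\}.$$
An equation $e\in S$ is constant on $V$ exactly when $a_e\in L$. For each $e\in S$, let $L_e$ be the span of $L$ and $a_e$.

**A map that is injective on every $L_e$.** The *leading position* of a nonzero vector is its last nonzero coordinate. By echelon form, the nonzero vectors of a $j$-dimensional subspace have exactly $j$ different leading positions. Choose the intervals so that each contains at most $h$ leading positions of $L$. Then each contains at most $h+1$ leading positions of $L_e$.

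For $e\in S$ and $j\in[c]$, consider the linear space of polynomials
$$L_{e,j}:=\{a_{I_j}: a\in L_e,\text{ and } a\text{ vanishes on }I_{j+1}\cup\cdots\cup I_c\}.$$
If a nonzero member has degree $i-1$, then $i$ is a leading position of $L_e$ that lies in $I_j$. Hence $\dim L_{e,j}\le h+1$.

Altogether, these spaces contain fewer than $mc\,2^{h+1}$ nonzero polynomials. Each has degree less than $k$, and so has at most $k/s$ irreducible factors of degree $s$. The total number of such factors is less than $mck\,2^{h+1}/s\le2^s/(2s)$. So some irreducible $P$ of degree $s$ divides none of these polynomials.

Fix this $P$ and the resulting map $\Phi$. Let $a\in L_e$ be nonzero, with leading position in $I_j$. Then $a_{I_j}$ is a nonzero member of $L_{e,j}$, so $\Phi(a)\ne0$. Thus $\Phi$ is injective on every $L_e$, and in particular on $L$.

**The average is preserved.** Since $a\cdot\Phi^{\mathsf T}u=\Phi(a)\cdot u$, we have
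$$U:=\{u:\Phi^{\mathsf T}u\in V\}=\{u:\Phi(a)\cdot u=a\cdot z^*\text{ for all }a\in L\}.$$
The map $\Phi$ sends a basis of $L$ to independent vectors, so $U$ is a nonempty affine subspace. Consider any $e\in S$.

- If $a_e\in L$, then $e$ is constant on $V$. It has the same truth value at $\Phi^{\mathsf T}u$ for all $u\in U$.
- If $a_e\notin L$, then $\Phi(a_e)\notin\Phi(L)$, by injectivity on $L_e$. So $\Phi^{\mathsf T}u$ satisfies $e$ for exactly half of the points $u\in U$, just as half of $V$ satisfies $e$.

Hence the average of $\operatorname{exc}_S(\Phi^{\mathsf T}u)$ over $U$ equals the average of $\operatorname{exc}_S$ over $V$, which is at least $x$. So some $\Phi^{\mathsf T}u$ is a witness. Theorem 6 follows. ∎

The result extends to weighted systems, even when the weights are written in binary.

**Corollary 7.** *MaxLin2 Above Average can be solved in polynomial space, in randomized time $\mathcal O^\star(4^\kappa)$ and in deterministic time $\mathcal O^\star((4+\varepsilon)^\kappa)$ for every fixed $\varepsilon>0$.*

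*Proof.* As in [8], all left-hand sides are nonzero and $\kappa$ is a non-negative integer. The question is whether some point has weighted excess at least $2\kappa$.

Merge equations with the same left-hand side, adding the weights of identical equations and cancelling the weights of opposite ones. This preserves the excess function. If an equation now has weight at least $2\kappa$, return YES, since the average excess over the points that satisfy it equals its weight.

Otherwise, replace each equation by as many copies as its weight. This increases the number of equations by a factor of at most $2\kappa$. If the resulting list has $m$ equations, the question is whether $d=\lceil m/2\rceil+\kappa$ of them can be satisfied. Since $2d-m\le2\kappa+1$, Theorems 3 and 6 give the stated bounds. ∎

## 5 Kernels

In this section, we determine the best possible exponent for the bit size of a kernel, assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. The upper bound of $2d$ variables needs only the standard averaging argument from Section 2. Theorem 6 allows us to go below it.

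**Theorem 8.** *For every fixed $c\ge0$, a polynomial-time algorithm either solves an instance $(\phi,d)$ of Max Differ Affine-SAT or returns an equivalent instance $(\phi',d)$ with fewer than $2d-c\log d$ variables and at most as many equations as variables. In particular, there is a kernel with $\mathcal O(d^2)$ bits. If $\phi$ is $r$-affine, then so is $\phi'$.*

*Proof.* We answer directly if $\phi$ is unsatisfiable, if $d\le m/2$, or if $d>m$. If $2d-m\le c\log d$, then the algorithm of Theorem 6 runs in polynomial time.

In the remaining case, $m<2d-c\log d$. Substitute the value of each frozen variable into $\phi$. This preserves the distances between solutions and lengthens no equation. Then keep a maximal linearly independent subset of the equations. As the system is consistent, this preserves the solution set and leaves at most $m$ equations. The resulting matrix has $\mathcal O(d^2)$ entries. ∎

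We now show that the exponent $2$ cannot be lowered. Following the layout of Dell and Marx [10], we arrange the input formulas in a square table. Each column gets one set of variables and each row gets one set of clauses. Long parities then record how the two are connected in every cell.

**Theorem 9.** *Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, Max Differ Affine-SAT has no compression with $\mathcal O(d^{2-\varepsilon})$ bits, and no kernel with $\mathcal O(d^{1-\varepsilon})$ variables, for any $\varepsilon>0$.*

*Proof.* After Gaussian elimination, an instance with $n$ variables can be written in $\mathcal O(n^2)$ bits. So the first assertion implies the second. We prove the first by a cross-composition from 3-SAT.

Consider $\tau$ formulas on the variables $v_1,\ldots,v_N$, each with $M$ clauses of three literals (repetitions allowed). Let $B:=\lceil\sqrt\tau\rceil$. After repeating formulas if necessary, index them as $\psi_{i,j}$ with $i,j\in[B]$.

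Introduce unknowns $z_{j,a}$ for $j\in[B]$ and $a\in[N]$, and unknowns $\alpha_1,\ldots,\alpha_{B-1},\beta_1,\ldots,\beta_{B-1}$. Fix the constants $\alpha_0=\beta_0=0$ and $\alpha_B=\beta_B=1$. Define the *row and column selectors*
$$\rho_i:=\alpha_{i-1}\oplus\alpha_i,\qquad\gamma_j:=\beta_{j-1}\oplus\beta_j .$$
Consider the $\ell$-th literal of the $h$-th clause of $\psi_{i,j}$. Let $\lambda_{i,j,h,\ell}$ be $z_{j,a}$ if this literal is $v_a$, and $z_{j,a}\oplus\gamma_j$ if it is $\neg v_a$. Put
$$\Lambda_{i,h,\ell}:=\bigoplus_{j\in[B]}\lambda_{i,j,h,\ell}.$$
We form the following $K:=B(1+N+M)$ disjunctions of affine functions:

- (D1) $(1\oplus\beta_{j-1})\vee\beta_j$, for $j\in[B]$.
- (D2) $(1\oplus z_{j,a})\vee\gamma_j$, for $j\in[B]$ and $a\in[N]$.
- (D3) $(1\oplus\rho_i)\vee\Lambda_{i,h,1}\vee\Lambda_{i,h,2}\vee\Lambda_{i,h,3}$, for $i\in[B]$ and $h\in[M]$.

We claim that they can all be satisfied exactly when some $\psi_{i,j}$ is satisfiable. Both directions use the following observation. Suppose that $\gamma_j=1$, and that $\gamma_{j'}=0$ and $z_{j',a}=0$ for all $j'\ne j$ and all $a$. Then $\Lambda_{i,h,\ell}$ is the value of the $\ell$-th literal of the $h$-th clause of $\psi_{i,j}$ under the assignment $(z_{j,1},\ldots,z_{j,N})$.

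**Forward direction.** Let $\psi_{i,j}$ be satisfiable. Set $\alpha_{i'}=1$ exactly for $i'\ge i$, and $\beta_{j'}=1$ exactly for $j'\ge j$. Then $\rho_i$ and $\gamma_j$ are the only nonzero selectors. Set $(z_{j,1},\ldots,z_{j,N})$ to a satisfying assignment of $\psi_{i,j}$, and set all other $z_{j',a}$ to $0$. Then (D1) and (D2) hold. Also, (D3) holds in row $i$ by the observation, and in every other row by its first term.

**Reverse direction.** Suppose all the disjunctions hold. By (D1), the sequence $\beta_0,\ldots,\beta_B$ is non-decreasing, so exactly one $\gamma_j$ equals $1$. By (D2), we have $z_{j',a}=0$ for all $j'\ne j$. Since $\rho_1\oplus\cdots\oplus\rho_B=1$, some $\rho_i$ equals $1$. By (D3) and the observation, $\psi_{i,j}$ is satisfiable.

It remains to express the disjunctions through distances, for which we use the standard Hadamard encoding. Pad each disjunction to four terms with the zero function. Introduce an unknown $z_0$ and replace each constant term $1$ by $z_0$, so that all terms become linear forms. For each disjunction, list the $15$ sums of nonempty subsets of its four terms. Exactly $8$ of these sums equal $1$ if some term equals $1$, and none does otherwise. Finally, append the form $z_0$ to the list.

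The list defines a linear map into $\mathbb F_2^{15K+1}$. In polynomial time, we compute a homogeneous affine formula $\phi$ whose solution set is the image of this map. We set $d:=8K+1$.

As the solution set is a linear space, $(\phi,d)$ is a YES instance exactly when the image contains a vector of weight at least $8K+1$. A vector of the image has this weight exactly when $z_0=1$ and all $K$ disjunctions hold. By the claim, this is possible exactly when some input formula is satisfiable. Since $d=\mathcal O(\sqrt\tau\,(N+M))$, the cross-composition result of Section 2 applies. Theorem 9 follows. ∎

**Remark 10.** Long equations are essential in Theorem 9. For $r$-affine formulas with $r$ fixed, the kernel of Theorem 8 has only $\mathcal O(d)$ variable occurrences. A circuit of size $\mathcal O(d)$ can then check two assignments and count their differences. The instance therefore reduces to a 3-CNF formula with $\mathcal O(d)$ clauses. If the announced subexponential algorithms for 3-SAT are correct, this special case can be solved in time $\mathcal O^\star(2^{o(d)})$.

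## 6 Concluding remarks

We lowered the base of the running time for Max Differ Affine-SAT from $2$ to $4/3$, obtained single-exponential algorithms above the guarantee $m/2$, and showed that the optimal kernel has essentially quadratic bit size unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

We do not know whether the base $4/3$ is tight for the algorithm of Theorem 3. Our analysis gives no credit for cancelled pairs, although they make (1) strict. A larger question is whether general affine formulas admit a $2^{o(d)}$ time algorithm. Theorem 9 conditionally excludes a polynomial-time encoding into a linear-size 3-CNF formula, but it leaves room for subexponential-time Turing reductions. It would also be interesting to obtain an analogue of Corollary 5(a) for the minimum pairwise distance.

## References

1. A. E. Andreev, J. L. Baskakov, A. E. F. Clementi and J. D. P. Rolim. Small pseudo-random sets yield hard functions: New tight explicit lower bounds for branching programs. *ICALP*, 1999.
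2. A. E. Andreev, A. E. F. Clementi and J. D. P. Rolim. Efficient constructions of hitting sets for systems of linear functions. *STACS*, 1997.
3. V. Arvind, J. Köbler, S. Kuhnert and J. Torán. Solving linear equations parameterized by Hamming weight. *Algorithmica* 75(2), 2016.
4. P. Austrin, I. O. Bercea, M. Goswami, N. Limaye and A. Srinivasan. Algorithms for the diverse-$k$-SAT problem: The geometry of satisfying assignments. *ICALP*, 2025.
5. J. Baste, M. R. Fellows, L. Jaffke, T. Masařík, M. de Oliveira Oliveira, G. Philip and F. A. Rosamond. Diversity of solutions: An exploration through the lens of fixed-parameter tractability theory. *Artificial Intelligence* 303, 2022.
6. H. L. Bodlaender, B. M. P. Jansen and S. Kratsch. Kernelization lower bounds by cross-composition. *SIAM Journal on Discrete Mathematics* 28(1), 2014.
7. P. Crescenzi and G. Rossi. On the Hamming distance of constraint satisfaction problems. *Theoretical Computer Science* 288(1), 2002.
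8. R. Crowston, M. Fellows, G. Gutin, M. Jones, F. Rosamond, S. Thomassé and A. Yeo. Simultaneously satisfying linear equations over $\mathbb F_2$: MaxLin2 and Max-$r$-Lin2 parameterized above average. *FSTTCS*, 2011. arXiv:1104.1135.
9. R. Crowston, G. Gutin, M. Jones, E. J. Kim and I. Z. Ruzsa. Systems of linear equations over $\mathbb F_2$ and problems parameterized above average. *SWAT*, 2010. arXiv:1002.0286.
10. H. Dell and D. Marx. Kernelization of packing problems. *SODA*, 2012.
11. H. Dell and D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *Journal of the ACM* 61(4), 2014.
12. F. V. Fomin, S. Gaspers, D. Lokshtanov and S. Saurabh. Exact algorithms via monotone local search. *Journal of the ACM* 66(2), 2019.
13. T. Gima, Y. Iwamasa, Y. Kobayashi, K. Kurita, Y. Otachi and R. Saito. Computing diverse pair of solutions for tractable SAT. arXiv:2412.04016, 2024.
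14. M. Goswami and A. Srinivasan. On diverse solutions to Max-$k$-CSP and bounded degree $k$-SAT. arXiv:2609.33156, 2026.
15. W. M. Hoza and Z. Lv. Fooling near-maximal decision trees. *APPROX/RANDOM*, 2025.
16. M. Kundu, F. Panolan, S. Saurabh, J. Xue and M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.
17. K. Kutzkov. Accumulating pruning constraints: New exact polynomial-space algorithms for Max 2-SAT. arXiv:2610.39992, 2026.
18. N. Misra, H. Mittal and A. Rai. On the parameterized complexity of diverse SAT. *ISAAC*, 2024. Full version: arXiv:2412.09717.
19. E. Prange. The use of information sets in decoding cyclic codes. *IRE Transactions on Information Theory* 8(5), 1962.
20. V. Shoup. *A Computational Introduction to Number Theory and Algebra*, second edition. Cambridge University Press, 2009.
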